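\documentclass[11pt,centertags,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage{charter}
\usepackage[a4paper,width=15.2cm,top=4cm,bottom=4cm]{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\newcommand{\vol}{\mathop{\mathrm{vol}}}
\newcommand{\dist}{\mathop{\mathrm{dist}}}
\newcommand{\Reg}{\mathop{\mathrm{Reg}}}
\newcommand{\Sing}{\mathop{\mathrm{Sing}}}
\newcommand{\ddc}{dd^c}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}

\title{\bf A direct proof of the volume bound for Lelong upper-level sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the inequality of Do and Vu for the volume of
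components of Lelong upper-level sets on a compact K\"ahler manifold. It
treats every bi-degree at once, and uses neither density currents nor any
regularisation theorem for currents. It also gives an explicit constant and
covers components which are not maximal.
\end{abstract}

\noindent
\textbf{\textit{Keywords:}} Lelong number, Aubin--Mabuchi energy, comparison
principle.

\medskip\noindent
\textbf{\textit{Mathematics Subject Classification 2010:}} 32U25, 32U40, 32Q15.

\section{Introduction}

Let $(X,\omega)$ be a connected compact K\"ahler manifold of dimension $n$,
and let $T$ be a closed positive $(p,p)$-current on $X$, with $0\le p\le n$.
Write $q:=n-p$ and $\|T\|:=\int_X T\wedge\omega^q$. To an irreducible analytic
set $V\subset X$ we attach its volume $\vol(V):=\int_V\omega^{\dim V}$ and the
generic Lelong number $\nu(T,V):=\inf_{x\in V}\nu(T,x)$. Fix an irreducible
analytic set $W\subset X$ of dimension $m$. Among the irreducible analytic sets
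$V\subsetneq W$ with $\nu(T,V)>\nu(T,W)$, those which are maximal for inclusion
form a family $\mathscr V_{T,W}$. Our purpose is to give a simpler proof of the
following result.

\begin{theorem}[{Do--Vu \cite[Theorem 1.1]{DV}}]\label{th-main}
For some constant $c>0$ depending only on $(X,\omega)$, one has
\[
\sum_{V\in\mathscr V_{T,W}}\big(\nu(T,V)-\nu(T,W)\big)^{m-\dim V}\vol(V)
\le c\,\vol(W)\,\|T\|\,(1+\|T\|)^{m-1}.
\]
\end{theorem}

Here $\mathscr V_{T,W}$ is defined as in \cite{SV}. In \cite{DV} the condition
on $V$ is written $\nu(T,V)>0$, and our proof covers both readings.

The constant can be expressed through a logarithmic kernel. Applying
\cite[Lemma 2.1]{DP} to the diagonal of $X\times X$, we obtain a constant
$A\ge1$ and a quasi-psh function $g\le0$ on $X\times X$, smooth off the
diagonal, such that
\begin{equation}\label{eq-kernel}
g(x,y)=\log\dist(x,y)+O(1),\qquad
\ddc g\ge-A(\pi_1^*\omega+\pi_2^*\omega).
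\end{equation}
Here $\pi_1,\pi_2$ are the projections and
$\ddc=\frac i\pi\partial\bar\partial$. We fix $g$ and $A$ once and for all.

Maximality of $V$ turns out to be unnecessary if $\nu(T,V)$ is compared with
all the sets lying between $V$ and $W$. For every irreducible analytic set
$V\subsetneq W$, put
\[
\nu^+(V):=\sup\big\{\nu(T,V'):\ V\subsetneq V'\subset W,\
V'\text{ irreducible analytic}\big\}.
\]
Then $\nu(T,W)\le\nu^+(V)\le\nu(T,V)$. With either reading of the definition,
$\nu^+(V)=\nu(T,W)$ for $V\in\mathscr V_{T,W}$. What we actually prove is the
following.

\begin{theorem}\label{th-refined}
For $1\le k\le m$, we have
\[
\sum_{V}\big(\nu(T,V)-\nu^+(V)\big)^k\vol(V)
\le\big((q+1)A^{q+1}\|T\|\big)^k\vol(W),
\]
where $V$ runs over all irreducible analytic subsets of $W$ of dimension $m-k$.
\end{theorem}

The choice $T=[W]$, the current of integration along $W$, gives a bound for
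the singular locus of $W$ and for its deeper multiplicity strata.

\begin{corollary}\label{cor-mult}
Let $1\le k\le m$. Consider the irreducible components of dimension $m-k$ of
all the sets $\{x\in W:\mathrm{mult}_xW\ge j\}$, $j\ge2$, each counted once.
The sum of their volumes is at most $\big((m+1)A^{m+1}\big)^k\vol(W)^{k+1}$.
\end{corollary}

Bounds of this type go back to Demailly's self-intersection inequality
\cite{De92}, extended to higher bi-degree by M\'eo \cite{Meo} and Vigny
\cite{Vigny}. These inequalities concern the top-dimensional components of the
sets $E_b:=\{x\in X:\nu(T,x)\ge b\}$, whereas Theorem \ref{th-main} also
reaches components of smaller dimension. Its proof in \cite{DV} makes three
reductions: to bi-degree $(1,1)$ by Vigny's theorem, to $\nu(T,W)=0$ by
Demailly's attenuation of singularities, and to analytic singularities by
Demailly's approximation theorem. It then estimates $T^k\wedge[W]$ by means of
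the density currents of Dinh--Sibony \cite{DS} and their compatibility with
classical intersections. Su and Vu \cite{SV} later found a sharp cohomological
bound for $(1,1)$-currents in nef classes, which we do not recover. They also
obtained the bound $O(\|T\|^k\vol(W))$ for the members of $\mathscr V_{T,W}$ of
dimension $m-k$ \cite[Theorem 3.7]{SV}. Their argument keeps Vigny's reduction,
the analytic approximation and density currents, and adds relative
non-pluripolar products.

None of these tools is needed below. The obstacle in \cite{DV} is that powers
of $T$ cannot be intersected with $[W]$, and we avoid it by intersecting $[W]$
only with smooth forms. One explicit integral against $T$ defines smooth
quasi-psh functions $u_t$ which behave like $t\,\nu(T,\cdot)$ as
$t\to-\infty$. On a slice of $W$ transverse to $V$, the function $u_t$ rises by
about $(\nu(T,V)-\nu^+(V))|t|$ or more between distance $e^t$ from $V$ and a
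fixed distance from $V$. By Stokes' formula, this rise forces Monge--Amp\`ere
mass on the slice, while the total mass on $W$ is fixed by cohomology. The rise
is a difference of two values of $u_t$, so the case $\nu(T,W)>0$ needs no
separate treatment.

The ingredients have classical sources. The form $S_t$ below is a truncated
version of Vigny's Lelong--Skoda transform \cite{Vigny}, although we do not use
his theorem on its Lelong numbers. Its potential $u_t$ is an Aubin--Mabuchi
energy relative to $T$; see \cite{BB} for the usual energy. Local potentials
having Lelong numbers as asymptotic slopes appear in the proofs of Siu's
theorem by Kiselman \cite{Ki} and Demailly \cite{De87}. Lemma
\ref{le-comparison} is a case of the comparison principle of Bedford--Taylor
\cite{BT}, and the passage to a weak limit charging $V$ is modelled on the mass
concentration of Demailly--P\u aun \cite{DP}.

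\section{Proofs of Theorem \ref{th-main} and its refinements}

Apart from \eqref{eq-kernel}, we use the following textbook facts, all of which
are in \cite[Chapter III]{Dbook}. Let $R$ be a closed positive current of
bi-dimension $(k,k)$.

\begin{itemize}
\item[(a)] Let $v$ be psh and continuous outside at most one point. The rule
$\ddc v\wedge R:=\ddc(vR)$ defines inductively closed positive currents
$(\ddc v)^j\wedge R$ for $j\le k$. By Stokes' formula, the mass of
$(\ddc v)^k\wedge R$ on a ball depends only on $v$ near the intersection of the
boundary sphere with the support of $R$.

\item[(b)] If $v=\log|z|+O(1)$ in coordinates centred at $x$, the mass of
$(\ddc v)^k\wedge R$ at $x$ is $\nu(R,x)$. If $k\ge1$, the trace measure of $R$
has no atom. If $Y$ is an analytic set of pure dimension and $x\in Y$, then
$\nu([Y],x)=\mathrm{mult}_xY\ge1$.

\item[(c)] (Siu \cite{Siu}) The set $\{\nu(R,\cdot)\ge b\}$ is analytic for
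$b>0$. If $V$ is an irreducible analytic set of dimension $k$, then
$\mathbf 1_VR=\lambda[V]$ for some constant $\lambda\ge0$.
\end{itemize}

Put $\theta:=A\omega$ and $M:=(q+1)\int_XT\wedge\theta^q$.

\begin{lemma}\label{le-potential}
There are smooth functions $u_t$ on $X$, for $t<0$, and a constant $C$
independent of $t$, with the following properties.
\begin{itemize}
\item[(i)] The form $S_t:=M\theta+\ddc u_t$ is semi-positive.
\item[(ii)] If $\dist(x,y)\le e^t$, then $u_t(y)\le t\,\nu(T,x)+C$.
\item[(iii)] If $\nu(T,\cdot)<b$ on a compact set $K$, then $u_t\ge bt-M$ on
$K$ for all sufficiently negative $t$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\varphi$ be a $\theta$-psh function on $X$, smooth outside at most one
point, and write $\theta_\varphi:=\theta+\ddc\varphi$. By (a) and Stokes'
formula,
\[
\mu_\varphi:=\sum_{j=0}^q\theta_\varphi^j\wedge\theta^{q-j}\wedge T
\]
is a positive measure of mass $M$. For smooth $\varphi$, set
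$\mathcal E(\varphi):=\int_X\varphi\,d\mu_\varphi$. Along a segment
$\varphi_s=\psi+s(\varphi-\psi)$ of smooth $\theta$-psh functions, integration
by parts gives
\begin{align*}
\frac d{ds}\mathcal E(\varphi_s)
&=\sum_{j=0}^q\int_X(\varphi-\psi)
\big[(j+1)\theta_{\varphi_s}^j\wedge\theta^{q-j}
-j\,\theta_{\varphi_s}^{j-1}\wedge\theta^{q-j+1}\big]\wedge T\\
&=(q+1)\int_X(\varphi-\psi)\,\theta_{\varphi_s}^q\wedge T .
\end{align*}
Hence
\begin{equation}\label{eq-lip}
|\mathcal E(\varphi)-\mathcal E(\psi)|\le M\sup_X|\varphi-\psi|.
\end{equation}

Choose a smooth convex function $\chi$ on $\mathbb R$ which is constant on
$(-\infty,-1]$ and satisfies $\chi(s)=s$ for $s\ge0$. The function
$g_t:=t+\chi(g-t)$ is smooth on $X\times X$. It equals $g$ where $g>t$, and it
takes values in $[t-1,t]$ elsewhere. Put $\Omega:=\pi_1^*\theta+\pi_2^*\theta$.
Since $0\le\chi'\le1$ and $\chi''\ge0$, \eqref{eq-kernel} gives
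$\Omega_t:=\Omega+\ddc g_t\ge0$. We define
\[
u_t(x):=\mathcal E\big(g_t(x,\cdot)\big),\qquad\text{that is,}\qquad
u_t=(\pi_1)_*\Big(g_t\sum_{j=0}^q\Omega_t^j\wedge\Omega^{q-j}\wedge\pi_2^*T\Big).
\]
This function is smooth because $g_t$ is. As $\ddc g_t=\Omega_t-\Omega$, we have
\[
\ddc u_t=(\pi_1)_*\big(\Omega_t^{q+1}\wedge\pi_2^*T\big)
-(\pi_1)_*\big(\Omega^{q+1}\wedge\pi_2^*T\big).
\]
The first push-forward is positive and the second is $M\theta$. This proves (i).

Next we relate $u_t$ to Lelong numbers. For $x\in X$, let
$\mu_x:=\mu_{g(x,\cdot)}$. By (b), the term $j=q$ of $\mu_x$ has mass
$\nu(T,x)$ at $x$, and the other terms have no atom. Consider
\[
w_t(x):=\int_X\max\{g(x,\cdot),t\}\,d\mu_x .
\]
As $t$ decreases to $-\infty$, the function $t^{-1}\max\{g(x,\cdot),t\}$
decreases to $\mathbf 1_{\{x\}}$. Therefore
\begin{equation}\label{eq-slope}
w_t(x)/t\ \text{ decreases to }\ \nu(T,x).
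\end{equation}
The measures $\mu_x$ and $\mu_{g_t(x,\cdot)}$ have the same total mass and
agree on the open set $\{g(x,\cdot)>t\}$. So they give the same mass to its
complement, where $t-1\le g_t(x,\cdot)\le t$. It follows that
\begin{equation}\label{eq-uw}
w_t-M\le u_t\le w_t.
\end{equation}

By \eqref{eq-kernel}, $g_t=\log\max\{\dist,e^t\}+O(1)$ uniformly in $t$. If
$\dist(x,y)\le e^t$, the triangle inequality then bounds
$|g_t(x,\cdot)-g_t(y,\cdot)|$ by a constant independent of $x,y,t$. Using
\eqref{eq-lip}, \eqref{eq-uw} and \eqref{eq-slope} in turn, we get
\[
u_t(y)\le u_t(x)+C\le w_t(x)+C\le t\,\nu(T,x)+C,
\]
which is (ii).

Finally, $u_s/s\to\nu(T,\cdot)$ pointwise as $s\to-\infty$. So in (iii),
finitely many of the open sets $\{u_s>bs\}$ cover $K$. On such a set and for
$t\le s$, we have $w_t/t\le w_s/s\le u_s/s<b$. Hence $u_t\ge w_t-M\ge bt-M$
there.
\end{proof}

Let $\B_r$ denote the ball of radius $r$ centred at the origin of $\C^N$.

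\begin{lemma}\label{le-comparison}
In a neighbourhood of $\overline\B_r$, let $Y$ be an analytic set of pure
dimension $k\ge1$ containing $0$, and let $u$ be a smooth psh function. Suppose
that for some $\beta\in\mathbb R$, $\gamma>0$ and $0<\rho<r$,
\[
u<\beta\ \text{ on }Y\cap\overline\B_\rho,\qquad
u>\beta+\gamma\log(r/\rho)\ \text{ on }Y\cap\partial\B_r .
\]
Then $\int_{Y\cap\B_r}(\ddc u)^k\ge\gamma^k$.
\end{lemma}

\begin{proof}
Put $v:=\beta+\gamma\max\{\log(|z|/\rho),0\}$. The function $\max\{u,v\}$
equals $u$ near $Y\cap\partial\B_r$ and equals $v$ near
$Y\cap\overline\B_\rho$. By (a),
\[
\int_{\B_r}(\ddc u)^k\wedge[Y]
=\int_{\B_r}(\ddc\max\{u,v\})^k\wedge[Y]
\ge\int_{\overline\B_\rho}(\ddc v)^k\wedge[Y].
\]
Outside $\overline\B_\rho$, the function $v-\gamma\log|z|$ is constant. By (a)
again, the last integral equals
$\gamma^k\int_{\overline\B_\rho}(\ddc\log|z|)^k\wedge[Y]$, which is at least
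$\gamma^k$ by (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-refined}]
Put $l:=m-k$.

\medskip\noindent
\textbf{Step 1.} The currents $Q_t:=S_t^k\wedge[W]$ are closed and positive, of
bi-dimension $(l,l)$. By Stokes' formula their mass is $(MA)^k\vol(W)$,
whatever $t$ is. Let $Q$ be a weak limit of $Q_t$ along a sequence
$t\to-\infty$. For $V\subset W$ irreducible of dimension $l$, write
$\mathbf 1_VQ=\lambda_V[V]$ as in (c). Two distinct such sets meet in a set of
zero $2l$-dimensional volume, so
\[
\sum_V\lambda_V\vol(V)\le\|Q\|=(MA)^k\vol(W).
\]
Since $MA=(q+1)A^{q+1}\|T\|$, it suffices to show that
$\lambda_V\ge(\nu(T,V)-\nu^+(V))^k$. We fix $V$ and numbers $b,\gamma$ with
\[
\nu^+(V)<b<b+\gamma<\nu(T,V),
\]
and prove that $\lambda_V\ge\gamma^k$. If no such numbers exist, there is
nothing to prove.

\medskip\noindent
\textbf{Step 2.} We estimate $S_t^k$ on slices transverse to $V$. The set
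$W\cap E_b$ is analytic by (c), and it contains $V$. An irreducible component
$V'$ of it satisfies $\nu(T,V')\ge b>\nu^+(V)$, so it cannot strictly contain
$V$. Thus $V$ is itself a component. Around a regular point of $V$ lying on no
other component, choose a coordinate ball $U$, with coordinates
$z=(z',z'')\in\C^l\times\C^{n-l}$, such that
\[
W\cap E_b\cap U=V\cap U=\{z''=0\},
\]
and $M\theta=\ddc h$ for a bounded smooth function $h$ on $U$. Shrinking $U$
and then dilating the coordinates, we may assume that
$\dist(x,y)\le|z(x)-z(y)|$ on $U$ and that $U$ contains
$\{|z'|\le1,\ |z''|\le1\}$.

Fix $0<r<1$. For $|a|<1$, consider the slice $Y_a:=\{z'':(a,z'')\in W\}$, which
contains $0$, and the smooth psh function $u:=(u_t+h)(a,\cdot)$. Apply Lemma
\ref{le-potential}(ii) at the point $(a,0)\in V$, and Lemma
\ref{le-potential}(iii) to the compact set $W\cap\{|z'|\le1,\ |z''|=r\}$, which
misses $E_b$. For all sufficiently negative $t$, uniformly in $a$, we obtain
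\[
u<t\,\nu(T,V)+C_1\ \text{ on }\overline\B_{e^t},\qquad
u>bt-C_1\ \text{ on }Y_a\cap\partial\B_r,
\]
where $C_1$ is independent of $a$ and $t$. The second bound exceeds the first
by $(\nu(T,V)-b)|t|-2C_1$. This is larger than $\gamma\log(r/e^t)$ once $|t|$
is large. For such $t$, Lemma \ref{le-comparison} with $\rho=e^t$ gives
\begin{equation}\label{eq-slice}
\int_{Y_a\cap\B_r}S_t^k\ge\gamma^k
\end{equation}
whenever $Y_a$ has pure dimension $k$.

That is the case for almost every $a$. Indeed, every component of $Y_a$ has
dimension at least $m-l=k$. Sard's theorem, applied to $z'$ on $\Reg W$ and on
the strata of $\Sing W$, shows that for almost every $a$ the slice meets
$\Reg W$ in a manifold of dimension $k$ and $\Sing W$ in a set of smaller
dimension.

\medskip\noindent
\textbf{Step 3.} Let $\alpha\ge0$ be a smooth $(l,l)$-form in the variable
$z'$, compactly supported in $\{|z'|<1\}$, with integral $1$. When $l=0$, this
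means $\alpha=1$. Let $F_r:=\{|z'|\le1,\ |z''|\le r\}$. The restriction of
$\alpha$ to $\Reg W$ vanishes wherever $z'$ is not a submersion. So Fubini's
theorem and \eqref{eq-slice} give, for all sufficiently negative $t$,
\[
\int_{F_r}Q_t\wedge\alpha\ge
\int_{|a|<1}\Big(\int_{Y_a\cap\B_r}S_t^k\Big)\,\alpha(a)\ge\gamma^k .
\]
Because $F_r$ is compact, the lower bound passes to the weak limit
$Q\wedge\alpha$ of the positive measures $Q_t\wedge\alpha$. As $r\to0$, the
sets $F_r$ decrease to $V\cap\{|z'|\le1\}$. Hence
\[
\gamma^k\le\int_{V\cap\{|z'|\le1\}}Q\wedge\alpha
=\lambda_V\int\alpha=\lambda_V,
\]
as required in Step 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-main}]
Recall that $\nu^+(V)=\nu(T,W)$ for $V\in\mathscr V_{T,W}$, and that
$\|T\|^k\le\|T\|(1+\|T\|)^{m-1}$ for $1\le k\le m$. Summing Theorem
\ref{th-refined} over $k$ gives the inequality with
$c=n\big((n+1)A^{n+1}\big)^n$.
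\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-mult}]
Take $T=[W]$, so that $q=m$ and $\|T\|=\vol(W)$. By (b), the Lelong numbers of
$T$ are the multiplicities of $W$, hence integers. An irreducible component $V$
of $E_j$ therefore satisfies $\nu(T,V)\ge j$ and $\nu^+(V)\le j-1$. Now apply
Theorem \ref{th-refined}.
\end{proof}

The following example compares the two theorems.

\begin{example}
On $X=\P^n$ with $\omega=\ddc\log|x|$, the function
$g(x,y)=\log\frac{|x\wedge y|}{|x|\,|y|}$ satisfies \eqref{eq-kernel} with
$A=1$. Let $W=\P^n$ and let $T$ be the sum of the currents of integration along
$d\ge n$ hyperplanes in general position. The family $\mathscr V_{T,W}$
consists of these hyperplanes only. Theorem \ref{th-refined} also counts each
intersection $V$ of $k$ of them, for which $\nu(T,V)=k$ and $\nu^+(V)=k-1$. It
reads $\binom dk\le(nd)^k$, and so has the right order of growth in $d$ in every
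codimension $1\le k\le n$.
\end{example}

\end{document}
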